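# Optimal Width of the Topological Phases of Disordered AIII and BDI Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Song and Prodan found numerically that the winding number of two disordered chiral chains passes through the values 0, 1 and 2, with a diverging localization length at each step. We prove a quantitative form of this cascade for chains with any number $N$ of orbitals per sublattice and any hopping range $R$. Noise of strength $\sigma$ is added to an arbitrary ergodic background of norm at most $b_0$. For Gaussian noise, every two consecutive zero-energy Lyapunov exponents differ by at least $c\sigma^2/[NR^2(b_0+\sigma)^2]$, with $c$ an absolute constant. Under dimerization, all the phases $\nu=0,1,\dots,NR$ therefore occur, and each has at least this width. The dependence on $N$, $R$ and $\sigma\le1$ is optimal. A bound for box-distributed noise shows that, in the BDI chain of Song and Prodan, disorder always splits the transition $\nu=2\to\nu=0$.

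## I. Introduction

One-dimensional insulators from the AIII and BDI classes carry an integer winding number $\nu$, which remains meaningful when disorder closes the spectral gap [1–3]. Song and Prodan [1] tested this $\mathbb Z$-classification numerically on two-band chains with second-neighbor hopping. They observed the cascade $2\to1\to0$, and their data suggested that disorder inserts a phase $\nu=1$ into any direct transition $2\to0$. This raises two questions for a general chain: 1) Does every intermediate phase appear? 2) How narrow can such a phase be?

Graf and Shapiro [4] proved that $\nu$ counts the negative Lyapunov exponents at zero energy, and Shapiro [5] proved localization for a class of such chains. Both questions are thus about the gaps in the Lyapunov spectrum. These gaps have been computed for weakly disordered wires [6–8] and for products of Ginibre matrices [9]. For independent transfer matrices, the classical criteria [10] show that the gaps are positive, but give no size. Lower bounds for noisy matrix products were obtained in Ref. [11]. The closest result is due to Drogin [12], who obtains gaps of order $\delta^2/d$ for a fixed $d\times d$ matrix with noise of strength $\delta$ in all entries. He also treats transfer matrices with more degenerate noise, by estimating the smoothness of their products.

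Noise in all entries corresponds to nearest-neighbor hopping, $R=1$, and we claim little novelty there. For range $R$, the transfer matrix is a block companion matrix in which only a fraction $1/R$ of the entries is random. We know of no previous bound of the optimal order on all its gaps. We prove one that is uniform in $N$, $R$ and the background, and that holds at weak as well as strong disorder.

We use the fluctuation method introduced for band matrices by Schenker [13], in the Mermin–Wagner form [14] developed in Refs. [15,16]. In particular, rank-one deformations and conditioning on directions come from Ref. [16]. The relation between gaps and the fibers of the flag manifold appears in Lessa's work [17]. The new step is a deformation that rescales one zero-energy solution, fixes $k$ others and preserves the hopping range. We make it inexpensive by placing it where that solution is closest to the span of the others.

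The paper is organized as follows. Sec. II relates the winding number to the Lyapunov spectrum. Sec. III introduces the models and states the theorem, which is proved in Sec. IV. Sec. V derives the consequences for the phase diagrams and proves optimality. Sec. VI concludes.

## II. The Winding Number: Definition and Characterization

### A. Homogeneous chiral chains of finite range

Let $\mathbb K=\mathbb R$, $\beta=1$ for class BDI, and $\mathbb K=\mathbb C$, $\beta=2$ for class AIII. We consider

$$
H=\begin{pmatrix}0&h\\ h^*&0\end{pmatrix},\qquad (h\psi)_x=\sum_{j=0}^R T_{x,j}\,\psi_{x+j},\qquad \psi_x\in\mathbb K^N, \tag{1}
$$

with $h$ on its maximal domain. Any finite-range chiral chain takes this form after a shift of one sublattice, which changes $\nu$ by a constant. The hoppings are stationary and ergodic. We assume that $T_{x,0}$ and $T_{x,R}$ are invertible, and that $\log^+\|T_{x,j}\|$, $\log^+\|T_{x,0}^{-1}\|$ and $\log^+\|T_{x,R}^{-1}\|$ are integrable.

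Put $D=NR$, and call $\psi_{[x]}=(\psi_x,\dots,\psi_{x+R-1})\in\mathbb K^D$ the *window* of $\psi$ at $x$. The equation $h\psi=0$ reads $\psi_{[x+1]}=A_x\psi_{[x]}$, with $A_x$ an invertible block companion matrix. Let $\gamma_1\ge\dots\ge\gamma_D$ be its Lyapunov exponents. Those of $H$ at zero energy are $\pm\gamma_k$ [4], so the localization length used in Ref. [1] is

$$
\Lambda=1/\min_k|\gamma_k| .
$$

### B. Counting the negative exponents

Let $\theta$ be the projection on $x\ge0$. The commutator $[h,\theta]$ has finite rank, and we define

$$
\nu=\lim_{\eta\to0}\operatorname{Tr}\big\{h^*(hh^*+\eta^2)^{-1}[h,\theta]\big\}. \tag{2}
$$

The next statement is essentially that of Graf and Shapiro [4]. We include a proof that covers unbounded hoppings.

**Proposition 1.** *If no $\gamma_k$ vanishes, the limit (2) exists almost surely and*

$$
\nu=\#\{k:\gamma_k<0\}. \tag{3}
$$

*Suppose also that $Q=h|h|^{-1}$ is unitary and that $\mathbb E\|Q(x,y)\|$ decays exponentially in $|x-y|$, as assumed in Ref. [1]. Then $\nu$ equals the non-commutative winding number $\mathcal T\{Q^*[Q,X]\}$, where $\mathcal T$ is the trace per volume and $X$ is the position operator.*

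*Proof.* By Oseledets' theorem, $\mathbb K^D=E^s\oplus E^u$, where $E^s$ and $E^u$ consist of the windows at 0 of the solutions that decay at $+\infty$ and at $-\infty$. In particular, $\ker h=0$.

The vector $[h,\theta]\psi$ depends only on $u=\psi_{[0]}$. Split $u=u^s+u^u$, and let $\psi^s,\psi^u$ be the corresponding solutions. Then

$$
[h,\theta]\psi=h\chi,\qquad \chi=\theta\psi^s-(1-\theta)\psi^u\in\ell^2,\qquad \chi_{[0]}=u^s .
$$

Since $h^*(hh^*+\eta^2)^{-1}h\to1$ strongly, the limit (2) is the trace of $u\mapsto u^s$. This proves Eq. (3).

For the second claim, put $K=Q^*[Q,\theta]$ and $f(t)=t/(t^2+\eta^2)$. The operator in Eq. (2) is

$$
f(|h|)\,[|h|,\theta]+f(|h|)\,K|h| .
$$

The kernels of $[Q,\theta]$ and of $K|h|=[\theta,Q^*]h$ are almost surely absolutely summable, because the hoppings grow subexponentially. Hence $K$, $K|h|$ and $[|h|,\theta]=Q^*[h,\theta]-K|h|$ are trace class. The last operator is anti-Hermitian, so the first term above has imaginary trace. The trace of the second term tends to $\operatorname{Tr}K$, which is real. Therefore $\nu=\operatorname{Tr}K$. Averaging gives $\nu=\sum_y y\,\mathbb E\|Q(0,y)\|_{\rm HS}^2=\mathcal T\{Q^*[Q,X]\}$. ∎

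## III. Models and Main Result

We write

$$
T_{x,j}=B_{x,j}+V_{x,j}\quad(0\le j<R),\qquad T_{x,R}=B_{x,R}.
$$

The *background* $B$ is any stationary ergodic process, subject to the assumptions of Sec. II A. It can be clean, quasi-periodic or strongly disordered. The *noise* matrices $V_x=(V_{x,0},\dots,V_{x,R-1})\in\mathbb K^{N\times D}$ are independent, identically distributed and independent of $B$. As in Ref. [1], the longest hopping need not be random.

We regard $\mathbb K^{N\times D}$ as a real Euclidean space with the Hilbert–Schmidt norm, and allow two kinds of noise.

- **Smooth noise.** The density is $e^{-U}$, with $U\in C^2$ and $\operatorname{Hess}U\le s^{-2}$. An example is Gaussian noise of variance $s^2$ per real coordinate.
- **Box noise.** The real coordinates are independent and uniform on intervals of length at least $W$. In this case we set $s=W/D^2$.

Let $h_{\rm cell}$ be the $2D\times3D$ matrix formed by the rows $0\le x<2R$ of $h$. Let $b$ be any number such that $\mathbb P(\|h_{\rm cell}\|\le b)\ge\frac12$.

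**Theorem.** *For both symmetry classes and every $1\le k<D$,*

$$
\boxed{\ \gamma_k-\gamma_{k+1}\ \ge\ \Delta:=\frac{10^{-9}}{R}\,\min\Big\{\frac{s^2}{b^2},\ \frac1{NR}\Big\}.\ } \tag{4}
$$

Consider independent Gaussian entries of variance $\sigma^2/D$, so that the noise in each row has total variance $\sigma^2$. The noise part of $h_{\rm cell}$ then has expected norm at most $C\sigma$. Indeed, by Jensen's inequality, filling in its zero entries with independent Gaussians can only increase the expected norm. If the background operator has norm at most $b_0$, Eq. (4) gives

$$
\gamma_k-\gamma_{k+1}\ \ge\ \frac{c\,\sigma^2}{NR^2\,(b_0+\sigma)^2}\qquad\text{for all }\sigma>0. \tag{5}
$$

Here and below, $c$ and $C$ are absolute positive constants.

## IV. Separating the Exponents at Arbitrary Disorder

Fix $k$, and put

$$
\tau=c_0\min\{s/b,\ D^{-1/2}\},\qquad c_0=1/200 .
$$

### A. An exact sum rule

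Choose a Haar-distributed orthonormal $(k+1)$-frame in $\mathbb K^D$, independent of the hoppings, and propagate it by the matrices $A_x$. Let $r_i(x)$ be the distance of the $i$-th vector at $x$ from the span of the preceding ones. By Oseledets' theorem, $x^{-1}\log r_i(x)\to\gamma_i$ almost surely. The convergence also holds in $L^1$, since each increment of $\log r_i$ is bounded in modulus by $\log^+\|A_x\|+\log^+\|A_x^{-1}\|$.

**Lemma 1.** *For every $x\ge0$, we have $\mathbb E\,[r_{k+1}(x)/r_k(x)]^\beta=1$.*

*Proof.* Condition on the hoppings, on the first $k-1$ vectors, and on the plane spanned by the last two. Modulo the first $k-1$ vectors, the propagation is a map $L$ between two Euclidean planes over $\mathbb K$. We have $r_k=|Lu|$ and $r_kr_{k+1}=|\det L|$, with $u$ uniform on the unit sphere. Evaluating $\int_{\mathbb K^2}e^{-|Ly|^2}dy$ by a linear substitution and in polar coordinates gives $\mathbb E|Lu|^{-2\beta}=|\det L|^{-\beta}$. This is the claim. ∎

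By Jensen's inequality, Lemma 1 gives $\gamma_k\ge\gamma_{k+1}$. To obtain a gap, we show that $r_{k+1}$ fluctuates when $r_k$ is held fixed.

### B. Rescaling one solution

Consider the cell of rows $0\le x<2R$. Let $\Psi=(\Phi,\psi)$ solve $h\Psi=0$ there, with $\Phi$ consisting of $k$ columns and $\psi$ of one. Let $P_x$ be the orthogonal projection of $\mathbb K^D$ onto the complement of the columns of $\Phi_{[x]}$. Set

$$
\xi_x=P_x\psi_{[x]},\qquad d_x=|\xi_x|,\qquad \hat\xi_x=\xi_x/d_x,\qquad \ell_x=\hat\xi_x^{\,*}/d_x .
$$

Thus $\ell_x\Phi_{[x]}=0$ and $\ell_x\psi_{[x]}=1$.

In this subsection, the background and the initial state $S=(\Phi_{[0]},\hat\xi_0)$ are fixed, with $\Phi_{[0]}$ of full rank. Only $V=(V_0,\dots,V_{2R-1})$ is random, and $\rho$ denotes its density. The final state $S'=(\Phi_{[2R]},\hat\xi_{2R})$ and the increment $Y=\log(d_{2R}/d_0)$ are functions of $V$.

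Let $G$ be the event that all windows $\Psi_{[x]}$ have full rank, which holds almost surely, and that:

(a) $\|h_{\rm cell}\|\le b$;

(b) for smooth noise, $\sum_{x}|\nabla U(V_x)\hat\xi_x|^2\le16D/s^2$; for box noise, every coordinate of $V$ is farther than $6\tau b$ from the ends of its interval.

Condition (b) fails with probability at most $1/4$. For box noise, there are at most $4D^2$ coordinates, and the union bound gives $4D^2\cdot12\tau b/W\le48c_0$.

For smooth noise, let $\partial U$ be the derivative in a fixed unit direction. Integrating the translated density and using the Hessian bound gives $\mathbb E\,e^{-t\partial U}\le e^{t^2/2s^2}$ for all real $t$. Hence $\mathbb E(\partial U)^2\le s^{-2}$. Since $\hat\xi_x$ is independent of $V_x$, the sum in (b) has mean at most $2R\beta N/s^2\le4D/s^2$, and Markov's inequality applies.

**Lemma 2.** *For every measurable real function $\mu$,*

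$$
\mathbb P(G)\le9\,\mathbb P\big(|Y-\mu(S')|\ge\tau/4\big).
$$

*Proof.* **Step 1: the deformation.** Fix a reference window $j\in\{0,\dots,2R\}$. Define a cut by $n=j+R$ if $j\le R$, and $n=j$ if $j>R$. Then $R\le n\le2R$. Window $j$ consists of the $R$ sites just before $n$ in the first case, and of the $R$ sites starting at $n$ in the second.

Choose $a\in\mathbb K^k$ so that $v=\psi-\Phi a$ satisfies $v_{[j]}=\xi_j$. Let $z$ equal $v$ on the sites $\ge n$ and vanish elsewhere. Then $hz$ is supported on the rows $I=\{n-R,\dots,n-1\}$. For $x\in I$ and $\epsilon=\pm\tau$, define

$$
f_x=(hz)_x,\qquad \lambda_x=\ell_xz_{[x]},\qquad
\widetilde V_x=V_x-\frac{\epsilon\,f_x\ell_x}{1+\epsilon\lambda_x}, \tag{6}
$$

and leave the other rows unchanged. Call this map $F_j^\pm$, and let $\tilde h$ be the new operator. For $x\in I$,

$$
(\tilde h\Phi)_x=(h\Phi)_x,\qquad \big(\tilde h(\psi+\epsilon z)\big)_x=(h\psi)_x+\epsilon f_x-\epsilon f_x=(h\psi)_x . \tag{7}
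$$

The new solution with the same initial window is therefore $(\Phi,\psi+\epsilon z)$. On the sites $\ge n$, its last column is $\Phi a+(1+\epsilon)v$. Consequently,

$$
S'\mapsto S',\qquad Y\mapsto Y+\log(1+\epsilon). \tag{8}
$$

**Step 2: the Jacobian.** When $j>R$, the change in a row depends on later rows. We therefore compute the Jacobian in a larger space. Treat $V_0,\dots,V_{n-1}$ and $\Psi_R,\dots,\Psi_{n+R-1}$ as independent variables, without imposing $h\Psi=0$. Work on the open set where the windows have full rank and $1+\epsilon\lambda_x\ne0$. Eq. (6) and the substitution $\psi_{[n]}\mapsto\psi_{[n]}+\epsilon z_{[n]}$ define a smooth map on this set.

The $\Psi$-component of this map does not involve $V$, and it fixes everything except $\psi_{[n]}$. If $j\le R$, then $a$ does not depend on $\psi_{[n]}$, and the Jacobian is $(1+\epsilon)^{\beta D}$. If $j>R$, the map is $1+\epsilon P_n$, with Jacobian $(1+\epsilon)^{\beta(D-k)}$.

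For fixed $\Psi$, the map on $V_x$ is affine. Its linear part is right multiplication by $1-\epsilon z_{[x]}\ell_x/(1+\epsilon\lambda_x)$, a matrix of determinant $(1+\epsilon\lambda_x)^{-1}$. The full map is thus injective, with Jacobian

$$
J^\pm=(1+\epsilon)^{\beta D'}\prod_{x\in I}|1+\epsilon\lambda_x|^{-\beta N},\qquad D'\in\{D,\,D-k\}. \tag{9}
$$

Now replace the variables $\Psi$ by the residuals $(h\Psi)_x$, $0\le x<n$. For fixed $V$, this is a triangular affine bijection, whose determinant depends only on the matrices $B_{x,R}$. By Eq. (7), the map fixes all the residuals. Restricting to zero residual shows that $F_j^\pm$ is injective and has Jacobian (9).

**Step 3: the size of the deformation.** Let $G_j$ be the part of $G$ on which $d_j\le3\min_{0\le x\le2R}d_x$. We claim that, on $G_j$,

$$
\sum_{x\in I}|f_x|^2\le b^2d_j^2,\qquad |P_xz_{[x]}|\le4d_x\quad(0\le x\le2R). \tag{10}
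$$

If $j>R$, the rows in $I$ involve only the part of $z$ in window $j$, which has norm $d_j$. This gives the first bound, and $|z_{[x]}|\le d_j\le3d_x$ for $x\in I$.

If $j\le R$, write $z=v-v'$, with $v'$ the restriction of $v$ to the sites $<n$. Since $hv=0$, we have $f=-hv'$. The rows in $I$ involve only the part of $v'$ in window $j$, which again has norm $d_j$. This gives the first bound, and $|P_xz_{[x]}|\le d_x+d_j\le4d_x$ for $x\in I$.

In both cases, $P_xz_{[x]}=0$ for $x\le n-R$ and $P_xz_{[x]}=\xi_x$ for $x\ge n$. This proves Eq. (10).

It follows that $|\lambda_x|\le4$ and $|1+\epsilon\lambda_x|\ge\frac12$, and that each $d_x$ changes by a factor in $[1-4\tau,1+4\tau]$. Since $|\ell_x|\le3/d_j$, the displacements $\delta^\pm=F_j^\pm V-V$ satisfy

$$
|\delta^\pm|\le6\tau b,\qquad
\delta_x^++\delta_x^-=\frac{2\tau^2\lambda_x}{1-\tau^2\lambda_x^2}\,\frac{f_x\hat\xi_x^{\,*}}{d_x}. \tag{11}
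$$

**Step 4: the cost.** For box noise, (b) and Eq. (11) give $\rho(F_j^\pm V)=\rho(V)$ on $G_j$.

For smooth noise, the first fraction in Eq. (11) has modulus at most $11\tau^2$. Taylor's theorem, the Cauchy–Schwarz inequality, (b) and Eq. (10) give

$$
\log\frac{\rho(F_j^+V)\,\rho(F_j^-V)}{\rho(V)^2}
\ \ge\ -11\tau^2\cdot3b\cdot\frac{4\sqrt D}{s}-\frac{36\tau^2b^2}{s^2}\ \ge\ -168c_0^2 .
$$

In either case, Eq. (9) gives

$$
J^+J^-\ge(1-\tau^2)^{2D}(1+16\tau^2)^{-2D}\ge e^{-36c_0^2}.
$$

Hence $\rho(F_j^+V)J^+\,\rho(F_j^-V)J^-\ge\rho(V)^2/4$. By the arithmetic–geometric mean inequality,

$$
\rho(V)\le\rho(F_j^+V)J^++\rho(F_j^-V)J^-\qquad\text{on }G_j. \tag{12}
$$

**Step 5: the choice of window.** The events $G_j$ cover $G$, but summing over them would lose a factor $R$. We use instead the weights

$$
q_j=\frac{d_j^{-p}}{\sum_{i=0}^{2R}d_i^{-p}},\qquad p=\log(4R+2)\le2\sqrt R .
$$

The indices with $d_j>3\min_xd_x$ have total weight at most $(2R+1)3^{-p}\le\frac12$. Thus $\sum_jq_j\mathbf 1_{G_j}\ge\frac12\mathbf 1_G$. On $G_j$, Step 3 also gives

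$$
\frac{q_j(F_j^\pm V)}{q_j(V)}\ge\Big(\frac{1-4\tau}{1+4\tau}\Big)^p\ge e^{-9\tau p}\ge e^{-18c_0}\ge\frac12 .
$$

Let $\mathcal N=\{|Y-\mu(S')|<\tau/4\}$. Since $|\log(1\pm\tau)|\ge\tau/2$, Eq. (8) shows that $F_j^\pm$ maps $G_j\cap\mathcal N$ into $\mathcal N^c$. Multiply Eq. (12) by $q_j$, integrate over $G_j\cap\mathcal N$ and change variables. The result is

$$
\mathbb E[q_j;\,G_j\cap\mathcal N]\le4\,\mathbb E[q_j;\,\mathcal N^c].
$$

Summing over $j$ gives $\mathbb P(G\cap\mathcal N)\le8\,\mathbb P(\mathcal N^c)$. Adding $\mathbb P(G\cap\mathcal N^c)$ proves the lemma. ∎

### C. Proof of the Theorem

Return to the random frame of Sec. IV A, and divide $[0,2RM)$ into $M$ cells. Let $S_m=(\Phi_{[2Rm]},\hat\xi_{2Rm})$, and let $Y_m$ be the increment of $\log r_{k+1}$ across the $m$-th cell.

Given $B$, the pair $(S_{m+1},Y_m)$ is a function of $S_m$ and of the noise in that cell, which is independent of the past. Therefore the $Y_m$ are conditionally independent given $\mathcal G=\sigma(B,S_0,\dots,S_M)$. Moreover, $\mu_m=\mathbb E[Y_m|\mathcal G]$ depends only on $B$, $S_m$ and $S_{m+1}$.

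After averaging over $B$ and $S_m$, the event $G$ has probability at least $\frac12-\frac14$ in each cell. Lemma 2 gives

$$
\mathbb P(|Y_m-\mu_m|\ge\tau/4)\ge1/36 .
$$

Put $g_m=\log\mathbb E[e^{\beta(Y_m-\mu_m)}|\mathcal G]$. The function $e^t-1-t$ is nonnegative, and it is at least $y^2/3$ whenever $|t|\ge y$ and $0\le y\le1$. Taking $y=\beta\tau/4$ and using $\log(1+t)\ge t/2$ on $[0,1]$, we obtain

$$
g_m\ge\frac{\beta^2\tau^2}{96}\,\mathbb P\big(|Y_m-\mu_m|\ge\tau/4\,\big|\,\mathcal G\big),
\qquad \mathbb E\,g_m\ge\frac{\beta^2\tau^2}{3456}.
$$

The quantity $r_k(2RM)$ is $\mathcal G$-measurable. By Lemma 1 and conditional independence,

$$
1=\mathbb E\exp\Big(-\beta\log r_k(2RM)+\sum_m(\beta\mu_m+g_m)\Big).
$$

Jensen's inequality now yields

$$
\beta\,\mathbb E\big[\log r_k(2RM)-\log r_{k+1}(2RM)\big]\ge M\beta^2\tau^2/3456 .
$$

Dividing by $2RM\beta$ and letting $M\to\infty$ gives $\gamma_k-\gamma_{k+1}\ge\tau^2/(6912R)\ge\Delta$. ∎

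## V. Analysis of the Phase Diagrams

### A. The complete cascade

Dimerize the chain by $T_{x,j}\mapsto e^{jg}T_{x,j}$, with $g\in\mathbb R$. On the block $h$, this is the imaginary gauge transformation of Hatano and Nelson [18], while $H$ remains Hermitian. The solutions become $e^{-gx}\psi_x$, and the exponents become $\gamma_k-g$. Proposition 1 and the Theorem give the following.

**Corollary.** *As $g$ increases, $\nu$ takes each of the values $0,1,\dots,NR$, in this order. Every intermediate phase occupies an interval of length at least $\Delta$, and $\Lambda\le2/\Delta$ at its midpoint. Within $\Delta/2$ of each transition point $g_c$, we have $\Lambda=1/|g-g_c|$.*

### B. Optimality

Take class AIII with $B_{x,0}=B_{x,R}=1$ and all other background hoppings zero. In the clean chain, $\nu$ jumps directly from 0 to $NR$ at $g=0$. Add complex Gaussian noise as in Eq. (5), with $\sigma\le1$ and $D\ge2$.

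The recursion is $\psi_{x+R}=-\psi_x-V_x\psi_{[x]}$. It gives

$$
\mathbb E|\psi_{[x+1]}|^2=(1+\sigma^2/R)\,\mathbb E|\psi_{[x]}|^2,
$$

so $\gamma_1\le\sigma^2/(2R)$. Phase invariance of the noise and subharmonicity give

$$
\sum_k\gamma_k=\mathbb E\log|\det(1+V_{0,0})|\ge0 .
$$

Hence $\gamma_{\lfloor D/2\rfloor+1}\ge-\gamma_1$, since otherwise this sum would be negative. The first $\lfloor D/2\rfloor$ gaps therefore add up to at most $\sigma^2/R$, and their average is at most $3\sigma^2/(NR^2)$. The bound (5) thus cannot be improved, apart from the constant, in its dependence on $N$, $R$ and $\sigma\le1$.

### C. Other directions in parameter space

Unit steps are not special to dimerization.

**Proposition 2.** *Let the noise coordinates be independent, and Gaussian or uniform. Let $B$ and $B'$ be jointly stationary backgrounds with $B_{x,R}=B'_{x,R}$. Suppose that translating any row of $V_x$ by the corresponding row of $B_x-B_x'$ changes its law by at most $\kappa\le1/4$ in total variation. Then*

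$$
|\gamma_k-\gamma_k'|\le CN\kappa\log(1/\kappa).
$$

*Proof.* We have $\gamma_1+\dots+\gamma_k=\lim_L L^{-1}\mathbb E Z$, where $Z=\log\|\wedge^k(A_{L-1}\cdots A_0)\|$. Change the $NL$ rows of the background one at a time, conditioning on everything except the noise in that row.

A change of one row is a rank-one change of $A_x$. Hence $Z$ is the logarithm of the norm of an affine function of that row. The row has a log-concave law. For such laws, the inequalities of Borell and Latała [19] give $\mathbb P(|Z-m|>u)\le Ce^{-u}$, where $m$ is a median of $Z$.

This holds both before and after the change. The two medians differ by at most $C$, because $\kappa\le1/4$. Couple the two rows so that they differ with probability at most $\kappa$. The exponential tails then bound the change of $\mathbb EZ$ by $C\kappa\log(1/\kappa)$. Sum over the rows, divide by $L$, and take differences in $k$. ∎

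The exponents are therefore continuous along any path of backgrounds that is continuous in the supremum norm and keeps $B_{x,R}$ fixed. At a point where $\gamma_{k+1}=0$, the Theorem gives $\gamma_k\ge\Delta$. Two consecutive phase boundaries are thus separated by a deformation with either $\kappa>1/4$ or $CN\kappa\log(1/\kappa)\ge\Delta$. In particular, phases whose winding numbers differ by two or more never touch.

### D. The second-neighbor chain

The BDI model of Ref. [1] is

$$
(h\psi)_x=(m+W_2\omega_x')\psi_x+(t+W_1\omega_x)\psi_{x+1}+t'\psi_{x+2},
$$

with $\omega_x,\omega_x'$ independent and uniform on $[-\frac12,\frac12]$. This is box noise with $N=1$ and $R=2$. For $t'\ne0$ and $W_1,W_2>0$, the Theorem gives

$$
\gamma_1-\gamma_2\ \ge\ c\,\frac{\min(W_1,W_2)^2}{(|m|+|t|+|t'|+W_1+W_2)^2}.
$$

Proposition 2 applies with $\kappa=|\delta m|/W_2+|\delta t|/W_1$. Every path in the $(m,t)$ plane from $\nu=2$ to $\nu=0$ therefore crosses a phase $\nu=1$ of positive width, and $\Lambda$ diverges on both sides of that phase. This includes the line $t=0$, where the clean transition is direct.

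## VI. Conclusions

For finite-range AIII and BDI chains, noise separates all the zero-energy Lyapunov exponents, whatever the ergodic background. Every phase $\nu=0,\dots,NR$ appears under dimerization, and the transitions occur in unit steps. For Gaussian noise of strength $\sigma\le1$ on a background of norm of order one, the least possible width of a phase is of order $\sigma^2/(NR^2)$.

The results concern zero energy and the Lyapunov localization length. We have not proved exponential decay of the Fermi projection, which enters only in identifying Eq. (2) with the formula of Ref. [1]. In class AIII we require complex noise, so the particular AIII model of Ref. [1], whose noise is real, is not covered. For box noise, we do not expect the dependence on $N$ and $R$ to be optimal.
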